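\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Binary operations of manifold operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth manifolds with involution occur as the binary operations of a manifold operad: they are exactly the equivariant boundaries, and the operad can always be chosen smooth. This is a converse and a smooth refinement of a theorem of Chen, Malin and Salvatore. For topological involutions we show that the converse fails, by an example built from the Kervaire manifold. We also carry out surgery on manifold operads in the smooth category.
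\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

The Fulton--MacPherson operad $\FM_d$ of Getzler and Jones \cite{GJ} consists of compact manifolds with corners, each bounded by products of the earlier ones. Chen, Malin and Salvatore \cite{CMS} turned this property into a definition. A reduced operad $O$ is a \emph{manifold operad} of dimension $d$ if every $O(m)$, $m\ge 2$, is a compact topological manifold of dimension $md-d-1$ whose boundary is assembled freely from composites of operations of smaller arity. The first space $O(2)$ is then a closed $(d-1)$-manifold with an involution, and one asks which ones occur.

The main application in \cite{CMS} is that every $\Sigma_2$-nullbordant $M$ occurs \cite[Theorem 5.3.1]{CMS}. The operads produced there are topological even when $M$ is smooth. The explicit necessary condition given there is $[M]^2=0$ in unoriented bordism, which does not involve the involution. Our main theorem closes this gap. We say that an action is \emph{smooth near its fixed set} if the fixed set has an invariant open neighborhood with an invariant smooth structure. Smooth actions and free actions are examples.

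\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $M$ be a closed topological $\Sigma_2$-manifold which is smooth near its fixed set. The following are equivalent.
\begin{enumerate}
\item $M$ is $\Sigma_2$-nullbordant.
\item $M=O(2)$ for a manifold operad $O$.
\item $M=O(2)$ for a $4$-truncated manifold operad $O$.
\end{enumerate}
If $M$ is a smooth $\Sigma_2$-manifold, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $M=O(2)$ for a smooth manifold operad $O$.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is the theorem of \cite{CMS}; the implications (3)$\Rightarrow$(1) and (1)$\Rightarrow$(4) are new. In (2) and (3) we assume neither local linearity nor equivariant collars in the higher arities. The number $4$ cannot be lowered (Example \ref{ex:three}).

One would like to remove the hypothesis on the fixed set. This is impossible.

\begin{thm}[Theorem \ref{thm:top}]\label{intro:top}
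For $d=31$, $d=33$ and every $d\ge 35$ there is a collarable manifold operad $O$ of dimension $d$ such that $O(2)$ bounds no compact topological $\Sigma_2$-manifold. The involution of $O(2)$ is piecewise linear and locally linear.
\end{thm}

No zigzag of bimodule cobordisms connects these operads to $\FM_d$. Thus surgery on $\FM_d$ does not produce all manifold operads.

The introduction of \cite{CMS} asks whether operadic surgery can be done smoothly. We show that it can, in every arity and on either side.

\begin{thm}[Theorem \ref{thm:extension}, Theorem \ref{thm:surgery}]\label{intro:surgery}
Let $O$ be a smooth manifold operad, and let $N$ be obtained from $O(n)$ by smooth $\Sigma_n$-equivariant surgery in the interior. There is a smooth manifold operad $P$ which agrees with $O$ below arity $n$ and has $P(n)=N$, together with a smooth bimodule cobordism from $P$ to $O$. The same statement holds with a bimodule cobordism from $O$ to $P$.
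\end{thm}

As an application, we also determine the binary operations of levelwise connected smooth manifold operads (Corollary \ref{cor:connected}).

\subsection{Outline of the proofs}

For (1)$\Rightarrow$(4) in Theorem \ref{intro:main} there is a closed formula. Given $M=\partial W$, label the vertices of a binary tree by points of $W$ and its edges by lengths. Require that the lengths of the edges just above a vertex add up to the value of a boundary defining function at its label. These labeled trees form a smooth manifold operad.

For (3)$\Rightarrow$(1) we let the normal Klein four-group of $\Sigma_4$ act on $\partial O(4)$. Its fixed set consists of three copies of $F\times F$, where $F=M^{\Sigma_2}$, one for each nontrivial character. Since $\partial O(4)$ bounds, their normal data must cancel. If $M$ does not bound, one copy contributes a nonzero term in which its character has multiplicity at least $d$. In the other two copies that character has multiplicity at most $d-1$, so cancellation is impossible.

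This argument uses that bordism rings of vector bundles have no zero divisors. Theorem \ref{intro:top} exploits the zero divisors of the topological bordism ring. Whenever $X\times Y$ bounds, we build a manifold operad with $O(2)=X\times Y\times Y$, the involution exchanging the last two factors. We then take both $X$ and $Y$ to be the $10$-dimensional Kervaire manifold.

The induction behind Theorem \ref{intro:surgery} follows the plan of \cite{CMS}: glue the known faces of the next cobordism, thicken the result, and declare the rest of the boundary to be the new space of operations. The corners of a bimodule cobordism are not orthants, however. We model them on toric varieties, and we equip every manifold with a map to one fixed toric variety. These maps make the normal coordinates of different faces compatible, so that the union of the faces can be thickened smoothly.

\textbf{Earlier work.} The fixed point methods are those of Conner--Floyd \cite{CF}, tom Dieck \cite{tD} and Kosniowski--Stong \cite{KoS}. Our toric charts are the generalized corners of Joyce \cite{Joyce}; Ma'u and Woodward \cite{MW} found such corners in the multiplihedra. The cones we use are the cones of height functions in \cite[Section 3.3]{CMS}, where the idea is credited to Ducoulombier and Turchin. For flow categories, which have ordinary corners, related smoothing problems are treated in \cite{AB,PS}. Theorem \ref{intro:top} depends on the work of Brumfiel, Madsen and Milgram \cite{BMM}.

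\textbf{What remains open.} We do not characterize the spaces $O(2)$ among all topological involutions. We also do not know whether every \emph{smooth} manifold operad is bimodule cobordant to $\FM_d$; our results give this for the $2$-truncations.

\subsection{Organization of the paper}

Section \ref{sec:operads} fixes the definitions and gives the closed formula.

Section \ref{sec:obstruction} studies the fixed points in arity four and proves Theorem \ref{intro:main}.

Section \ref{sec:corners} develops toric corners and smooth bimodule cobordisms. These are applied in Section \ref{sec:surgery} to prove Theorem \ref{intro:surgery}.

Section \ref{sec:top} proves Theorem \ref{intro:top} and can be read directly after Section \ref{sec:operads}.

\section{Topological and smooth manifold operads}\label{sec:operads}

\subsection{Definitions}

We follow the conventions of \cite{CMS}. Operads are reduced and indexed by finite sets. An \emph{$S$-labeled tree} is a rooted tree $T$ with the elements of $S$ distributed among its vertices. The set $\inp(v)$ of children and labels of each vertex $v$ must have at least two elements, and $T$ is \emph{binary} if it always has exactly two. We write $V(T)$ and $E(T)$ for the vertices and edges; labels do not count as edges. The one-vertex tree is $\bullet$. A tree is determined by the subsets of $S$ lying above its edges, any two of which are nested or disjoint. For an operad $O$, put $O(T)=\prod_{v}O(\inp(v))$.

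\begin{definition}[\cite{CMS}]
A \emph{manifold operad} of dimension $d$ is an operad $O$ such that, for $|S|\ge2$, the space $O(S)$ is a compact topological manifold of dimension $d(|S|-1)-1$ and
\[\colim_{T\neq\bullet}O(T)\longrightarrow O(S)\]
is a homeomorphism onto $\partial O(S)$. An \emph{$n$-truncated} manifold operad is given only for $|S|\le n$. It is \emph{collarable} if all the boundaries have equivariant collars.
\end{definition}

Each $O(T)$ then embeds in $O(S)$, and we call its image a \emph{face}. Two faces intersect in the face of the coarsest common refinement of their trees, and are disjoint if there is no such refinement \cite[Sections 2.1 and 6]{CMS}.

\begin{definition}
A manifold operad is \emph{smooth} if the $O(S)$ are smooth manifolds with corners, relabelings are diffeomorphisms, and each $O(T)\to O(S)$ is a diffeomorphism onto its image. We also require, around each interior point of $O(T)$, a chart of $O(S)$ in $[0,\infty)^{E(T)}\times\R^k$ in which $\{t_e=0\}$ is the face of the tree obtained by contracting all edges except $e$.
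\end{definition}

A closed manifold with an action of a finite group $\Gamma$ is \emph{$\Gamma$-nullbordant} if it is the boundary of a compact topological $\Gamma$-manifold. Homology and cohomology have $\Z/2$ coefficients unless stated otherwise.

\subsection{The operad of a nullbordism}

\begin{prop}\label{prop:formula}
If $W$ is a compact smooth $\Sigma_2$-manifold of dimension $d$, there is a smooth manifold operad $O$ of dimension $d$ with $O(2)=\partial W$.
\end{prop}

\begin{proof}
Put $M=\partial W$. Choose an invariant smooth function $\rho:W\to[0,\infty)$ with $\rho^{-1}(0)=M$ and $d\rho\ne0$ along $M$. For a two-element set $I$, let $W(I)=W\times_{\Sigma_2}\mathrm{Bij}(\{1,2\},I)$. If $T$ is a binary tree and $E_v$ is the set of edges from $v$ to its children, define
\[O_T=\Big\{(w,t)\in\prod_{v\in V(T)}W(\inp(v))\times[0,\infty)^{E(T)}\ \Big|\ \rho(w_v)=\sum_{e\in E_v}t_e\text{ for all }v\Big\}.\]
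Let $O(S)$ be the disjoint union of the $O_T$ over the binary $S$-labeled trees. Composition grafts trees and gives the new edge length $0$. This defines an operad of compact spaces with $O(2)=M$.

The sets $E_v$ partition $E(T)$, so $O_T$ is a product over the vertices. Near a point with $\rho(w_v)=0$, use $\rho$ as a collar coordinate and eliminate it. The factor at $v$ becomes an open subset of $M\times[0,\infty)^{E_v}$. Near a point with $\rho(w_v)>0$, eliminate one of the positive $t_e$ instead. Thus $O_T$ is a smooth manifold with corners, and its boundary coordinates at a point are exactly the $t_e$ vanishing there. For $|S|=m$ its dimension is $(m-1)(d-1)+(m-2)=md-d-1$.

For any tree $T'$, composition identifies $O(T')$ with the union, over the binary refinements $T$ of $T'$, of the subsets of $O_T$ on which $t_e=0$ for all $e\in E(T')$. The conditions on the boundary follow.
\end{proof}

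\section{The obstruction in arity four}\label{sec:obstruction}

\subsection{Fixed point data}

Let $\Gamma$ be an elementary abelian $2$-group, and identify its real characters with the elements of $H^1(B\Gamma)$. Let $X$ be a closed topological $\Gamma$-manifold which is smooth near $X^\Gamma$. The normal bundle of a component $F$ of $X^\Gamma$ splits into eigenbundles $\nu_\chi$, $\chi\ne0$. Summing over components gives the \emph{fixed point data}
\[\Phi(X)=\sum_F[F;(\nu_\chi)_{\chi\neq0}]\ \in\ \mathcal M_\Gamma=\bigoplus_{(k_\chi)}\mathfrak N_*\Big(\prod_{\chi\ne0}BO(k_\chi)\Big),\]
where $\mathfrak N_*$ is smooth unoriented bordism. Classes in $\mathcal M_\Gamma$ are detected by Stiefel--Whitney numbers \cite{CF}. Under cartesian product, $\mathcal M_\Gamma$ is the polynomial ring over $\mathfrak N_*$ on the tautological line bundles over $\R P^i$, one for each $i\ge0$ and $\chi\neq0$. In particular, it is an integral domain.

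For smooth nullbordisms the next lemma is immediate. We need it for arbitrary topological ones, and use the characteristic number method of \cite{tD,KoS}.

\begin{lem}\label{lem:fixed}
If $X$ is $\Gamma$-nullbordant, then $\Phi(X)=0$.
\end{lem}

\begin{proof}
Let $m=\dim X$ and let $\Bbbk$ be the fraction field of $H^*(B\Gamma)$. The vertical tangent microbundle of the Borel construction has Stiefel--Whitney classes $w_i\in H^i_\Gamma(X)$. For a symmetric polynomial $f\in\Bbbk[z_1,\dots,z_m]$, define $f(w)\in H^*_\Gamma(X)\otimes_{H^*(B\Gamma)}\Bbbk$ by substituting $w_i$ for the $i$th elementary symmetric function. After attaching an external collar to a nullbordism, we see that the $w_i$ extend over it. Hence the fiber integral $\int_Xf(w)$ vanishes.

The complement of an open tubular neighborhood of $X^\Gamma$ is covered by finitely many invariant open sets, each mapping equivariantly to some $\Gamma/\ker\chi$ with $\chi\neq0$. Its equivariant cohomology is therefore annihilated by a product of nonzero characters. So over $\Bbbk$ every class on $X$ is pushed forward from $X^\Gamma$, and the localization formula holds:
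\begin{equation}\label{eq:loc}
0=\int_Xf(w)=\sum_F\Big\langle\frac{f\big((\chi+x_{\chi,i})_{\chi,i}\big)}{\prod_{\chi\ne0,\,i}(\chi+x_{\chi,i})},[F]\Big\rangle .
\end{equation}
Here the $x_{\chi,i}$ are the formal Stiefel--Whitney roots of $\nu_\chi$, and $\nu_0=TF$.

Fix ranks $k_\chi$ with sum $m$, including $k_0$. Let $p\in\Bbbk^m$ have $k_\chi$ coordinates equal to $\chi$, and let $\Sigma_p=\prod\Sigma_{k_\chi}$ be its stabilizer. By the Chinese remainder theorem there is a polynomial $\eta$ whose Taylor expansion through degree $m$ is $1$ at $p$ and $0$ at every other point of the finite set $H^1(B\Gamma)^m$. Replacing $\eta$ by the product of its $\Sigma_p$-translates makes it $\Sigma_p$-invariant. For any $\Sigma_p$-invariant polynomial $g$, take
\[f=\sum_{\gamma\in\Sigma_m/\Sigma_p}\gamma(\eta g).\]
Only the components with ranks $(k_\chi)$ now contribute to \eqref{eq:loc}, and on them $f$ may be replaced by $g$. We can choose $g$ so that the numerator is the denominator times any prescribed monomial in the Stiefel--Whitney classes of the bundles $\nu_\chi$, including $TF$. Thus all Stiefel--Whitney numbers of this summand of $\Phi(X)$ vanish.
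\end{proof}

\begin{lem}[Conner--Floyd]\label{lem:CF}
Let $M$ be a closed $\Sigma_2$-manifold, smooth near its fixed set, with $\Phi(M)=0$. Then $M$ is $\Sigma_2$-nullbordant. If $M$ is smooth, so is the nullbordism.
\end{lem}

\begin{proof}
The normal bundle of the fixed set extends over a smooth nullbordism of the fixed set. Glue the disc bundle of this extension, with the antipodal action, to $M\times[0,1]$ along a tubular neighborhood in $M\times\{1\}$. This gives a cobordism from $M$ to a free $\Sigma_2$-manifold $M'$, and $M'$ bounds the mapping cylinder of $M'\to M'/\Sigma_2$.
\end{proof}

\subsection{The action of the Klein four-group}

\begin{prop}\label{prop:obstruction}
Let $O$ be a $4$-truncated manifold operad such that $M=O(2)$ is smooth near its fixed set. Then $\Phi(M)=0$.
\end{prop}

\begin{proof}
Let $\dim M=d-1$, let $\tau$ be the involution, and let $\nu$ be the normal bundle of its fixed set $F$. Let $\Gamma\subset\Sigma_4$ be the normal subgroup of order four. Denote by $a,b,c$ the nontrivial characters which are trivial on $(12)(34)$, $(13)(24)$, $(14)(23)$, respectively.

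\textbf{Step 1: locating the fixed points.}
Put $Q=\partial O(4)$. The smallest face containing a $\Gamma$-fixed point of $Q$ belongs to a $\Gamma$-invariant tree. The three-element subsets of $\{1,2,3,4\}$ form one orbit and overlap, while the orbits of two-element subsets are the complementary pairs. So there are three invariant trees other than $\bullet$, namely $12|34$, $13|24$ and $14|23$. Their faces $C_a,C_b,C_c$ are disjoint copies of $M^3$. Listing the root first, the action on $C_a$ is
\begin{equation}\label{eq:action}
(12)(34)\cdot(x,y_1,y_2)=(x,\tau y_1,\tau y_2),\qquad (13)(24)\cdot(x,y_1,y_2)=(\tau x,y_2,y_1).
\end{equation}

\textbf{Step 2: smoothing near the fixed points.}
Exactly two faces of one-edge trees meet $C_a$, those of $\{1,2\}$ and $\{3,4\}$. Their intersection is $C_a$, which is a union of boundary components of each. By the collaring theorem \cite{Brown}, $C_a$ has a bicollar in $Q$, though perhaps not an equivariant one. The group permutes the two sides through $a$. The same holds for $C_b$ and $C_c$.

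Cut $Q$ open along each $C_\chi$ and insert $C_\chi\times[-1,1]$, with $\Gamma$ acting on the interval through $\chi$. Call the resulting closed $\Gamma$-manifold $Q'$. Collapsing the intervals is an equivariant map $Q'\to Q$. Over a bicollar, its mapping cylinder is the product of $C_\chi$ with the mapping cylinder of a map $\R\to\R$ collapsing an interval, and the latter is homeomorphic to $\R\times[0,1]$. So the mapping cylinder is a $\Gamma$-cobordism from $Q'$ to $Q$. Gluing it to $O(4)$ shows that $Q'$ is $\Gamma$-nullbordant.

By \eqref{eq:action}, the fixed points in $C_a\times[-1,1]$ are the points $(x,y,y,0)$ with $x,y\in F$. Hence $Q'$ is smooth near its fixed set, and $\Phi(Q')=0$ by Lemma \ref{lem:fixed}.

\textbf{Step 3: comparing ranks.}
At $(x,y,y,0)$, the root and the interval contribute $\nu_x\oplus\R$ to the $a$-eigenbundle. The remaining tangent directions $T_yM\oplus T_yM$ split into a fixed copy of $T_yF$, a copy of $T_yF$ with character $a$, and copies of $\nu_y$ with characters $b$ and $c$. Listing eigenbundles in the order $a,b,c$, the contribution of $C_a$ to $\Phi(Q')$ is therefore the product $\alpha\beta$, where
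\[\alpha=[F;\ \nu\oplus\R,\ 0,\ 0],\qquad\beta=[F;\ TF,\ \nu,\ \nu].\]
The contributions of $C_b$ and $C_c$ are obtained by permuting the characters.

Grade $\mathcal M_\Gamma$ by the rank of the $a$-eigenbundle. In the contributions of $C_b$ and $C_c$ this bundle is a copy of $\nu$, so they have degree at most $d-1$. Suppose $\Phi(M)\ne0$, and choose $n$ such that the part $F_n$ of codimension $n$ has $[F_n;\nu]\neq0$. Then $\alpha$ has a nonzero term in degree $n+1$, since adding a trivial line does not change Stiefel--Whitney classes. Also $\beta$ has a nonzero term in degree $\dim F_n=d-1-n$. As $\mathcal M_\Gamma$ is a domain, $\alpha\beta$ has a nonzero term of degree at least
\[(n+1)+(d-1-n)=d.\]
This contradicts $\Phi(Q')=0$.
\end{proof}

\begin{thm}\label{thm:main}
For a closed $\Sigma_2$-manifold $M$ which is smooth near its fixed set, conditions (1), (2), (3) of Theorem \ref{intro:main} are each equivalent to $\Phi(M)=0$. If $M$ is smooth, so is condition (4).
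\end{thm}

\begin{proof}
We have (1)$\Rightarrow$(2) by \cite[Theorem 5.3.1]{CMS}, and (4)$\Rightarrow$(2)$\Rightarrow$(3) trivially. Condition (3) gives $\Phi(M)=0$ by Proposition \ref{prop:obstruction}, and this gives (1) by Lemma \ref{lem:CF}. For smooth $M$ that lemma provides a smooth nullbordism, and Proposition \ref{prop:formula} gives (4).
\end{proof}

\begin{ex}\label{ex:three}
Let $M=\R P^2\sqcup\R P^2$, with the trivial involution on one copy and a nontrivial linear involution on the other. Then $\Phi(M)\ne0$. But $M=\partial N$ nonequivariantly, and $O(3)=\Sigma_3\times_{\Sigma_2}(N\times M)$, with $\Sigma_2$ acting only on $M$, defines a smooth $3$-truncated manifold operad with $O(2)=M$. So arity three does not detect the obstruction.
\end{ex}

\section{Toric corners and bimodule cobordisms}\label{sec:corners}

\subsection{Manifolds over a toric variety}

Let $L$ be a real vector space with a lattice and a finite fan of pointed rational cones. We recall the nonnegative part
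\[\bar L=\bigsqcup_{\sigma}L/\spn\sigma\]
of the associated toric variety \cite[Chapter 4]{Fulton}; here $\spn\sigma$ is the span of $\sigma$. The strata indexed by the faces $\tau$ of a cone $\sigma$ form an open subset $\bar L_\sigma$. An integral linear form $m$ with $m|_\sigma\ge0$ defines a \emph{monomial} $e^{-m}$ on $\bar L_\sigma$, understood to be zero on the strata with $m|_\tau\ne0$. A finite generating set of monomials embeds $\bar L_\sigma$ in a Euclidean space. We call a function on $\bar L_\sigma$, or on $\bar L_\sigma\times\R^k$, \emph{smooth} if it is locally the restriction of a smooth function on the ambient space.

The group $L$ acts on $\bar L$ by translations, written additively. In the ambient coordinates it acts by diagonal matrices. The closure of a stratum $L/\spn\tau$ is called a \emph{face}. It is again a space of the same kind, for the fan of images of the cones containing $\tau$.

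Let $Y_\sigma$ be the closure of $\spn\sigma$ in $\bar L_\sigma$. Its smallest stratum is a point $o$, fixed by $\spn\sigma$. For any complement $L'$ of $\spn\sigma$, addition is a diffeomorphism $Y_\sigma\times L'\cong\bar L_\sigma$. The space $Y_\sigma$ is homeomorphic, face by face, to a convex polyhedral cone. It is diffeomorphic to an orthant if $\sigma$ is generated by part of a lattice basis.

\begin{definition}
An \emph{$n$-manifold over $\bar L$} is a second countable Hausdorff space $X$ with a sheaf of continuous functions, called smooth, and a map $\mu:X\to\bar L$, called the \emph{marking}. We require that $X$ be covered by charts, diffeomorphic to open subsets of spaces $Y_\sigma\times\R^{n-\dim\sigma}$, in which
\[\mu(y,z)=y+a(y,z)\qquad\text{for a smooth $L$-valued function }a.\]
The faces and strata of $X$ are the preimages of those of $\bar L$.
\end{definition}

Every point has a chart in which it is $(o,0)$. Each face of $X$ is a manifold over the corresponding face of $\bar L$. Smooth partitions of unity exist, by restricting bump functions from the ambient spaces.

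\begin{lem}\label{lem:calculus}
Let $X$ be a manifold over $\bar L$.
\begin{enumerate}
\item A function on a union of faces of $X$ which is smooth on each of them extends to a smooth function on $X$.
\item Let $x$ lie in the stratum of $\sigma$, and let $y'$ be the first component of $\mu$ in $Y_\sigma\times L'$. If $z'$ is a smooth map to $\R^k$ restricting to coordinates on the stratum near $x$, then $(y',z')$ is a chart near $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to work near $(o,0)\in Y_\sigma\times\R^k$. There is a smooth retraction onto the face of $\tau$, which sets to zero the monomials with $m|_\tau\ne0$ and keeps the others. These retractions commute. Let $p_1,\dots,p_r$ be the retractions onto the given faces, and let $p_I$ be the composite of the $p_i$ with $i\in I$. An extension of $f$ is
\[\sum_{\emptyset\ne I\subset\{1,\dots,r\}}(-1)^{|I|-1}f\circ p_I .\]
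Indeed, on the $j$th face the terms for $I$ and $I\cup\{j\}$ cancel when $j\notin I$, leaving only $f$.

(2) Take a chart $(y,z)$ centered at $x$. Then $y'=y+a'(y,z)$, where $a'$ is the $\spn\sigma$-component of $a$. To find a point with $(y',z')=(\eta,\zeta)$, write $y=\eta-v$ with $v\in\spn\sigma$ and solve
\[v-a'(\eta-v,z)=0,\qquad z'(\eta-v,z)=\zeta\]
for $(v,z)$. The equations extend smoothly to $\eta$ in the ambient space. At $\eta=o$ we have $\eta-v=o$ for all $v$, so the Jacobian in $(v,z)$ is block triangular and invertible. The implicit function theorem gives a locally unique solution, smooth in $(\eta,\zeta)$.
\end{proof}

The following proposition supplies the smooth thickening needed for surgery.

\begin{prop}\label{prop:thicken}
Let a finite group $\Gamma$ act linearly on $L$, preserving the lattice and the fan, and let $Z\subset\bar L$ be an invariant union of faces. Let $Q$ be a compact Hausdorff $\Gamma$-space with an equivariant map $\mu:Q\to Z$. Suppose that for each face $F\subset Z$ the space $Q_F=\mu^{-1}(F)$ is an $(n-\operatorname{codim}F)$-manifold over $F$, compatibly with the action and with passage to smaller faces. Then there is an $n$-manifold $U$ over $\bar L$, with smooth $\Gamma$-action and equivariant marking, whose part over $Z$ is $Q$ with its given structures.
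\end{prop}

\begin{proof}
\textbf{Step 1: embedding $Q$.}
Call a function on $Q$ smooth if it is smooth on each $Q_F$. By Lemma \ref{lem:calculus}(1) and induction on the dimension of the faces, a smooth function on one $Q_F$ extends to a smooth function on $Q$. So smooth functions separate the points of each fiber of $\mu$, and each $q\in Q$ has a smooth map $z:Q\to\R^k$ giving coordinates on its stratum near $q$. Let $\sigma$ index this stratum, and let $y$ be the $Y_\sigma$-component of $\mu$. By Lemma \ref{lem:calculus}(2), the map $(y,z)$ identifies a neighborhood of $q$ with an open subset of $(Z\cap Y_\sigma)\times\R^k$, diffeomorphically on each face.

Cover $Q$ by finitely many such neighborhoods. Take their functions $z$, finitely many more to separate the remaining pairs of points, and all $\Gamma$-translates. Together with $\mu$ they give an equivariant embedding
\[Q\subset\bar L\times\R^N,\]
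where $\R^N$ is a representation of $\Gamma$. Put $A=L\oplus\R^N$ and $c=\dim A-n$. Near $q$ the ambient space is $Y_\sigma\times\R^k\times\R^c$, with coordinates $(y,z,w)$, and $Q$ is a graph $w=g(y,z)$ over the points with $y\in Z$. By Lemma \ref{lem:calculus}(1) we may extend $g$ smoothly to all $y$.

\textbf{Step 2: a global equation.}
The group $A$ acts on $\bar L\times\R^N$ by translations. For a smooth function $s$, write $Ds(p)$ for the linear map $v\mapsto\frac{d}{dt}\big|_{t=0}s(p+tv)$ on $A$. It depends smoothly on $p$.

Put $s_q=w-g(y,z)$. The map $Ds_q(p)$ restricts to the identity of $\R^c$, so it is onto. For $p\in Q$, its kernel consists of the translations tangent at $p$ to the submanifold $Q\cap(p+A)$ of the orbit $p+A$. This kernel is therefore independent of $q$ and $g$. Choose an invariant inner product on $A$, and let $\Pi(p)$ be the orthogonal projection onto the complement of the kernel. The $A$-valued function
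\[(Ds_q)^*\big(Ds_q(Ds_q)^*\big)^{-1}s_q\]
vanishes on $Q$ and has derivative $\Pi$ along $Q$. Both properties survive partitions of unity and averaging over $\Gamma$. So there is an equivariant smooth $A$-valued function $s$ near $Q$ with $s=0$ and $Ds=\Pi$ on $Q$.

Near $Q$, the symmetric part of $Ds$ has all eigenvalues close to $0$ or $1$. Let $\widetilde\Pi$ be its spectral projection for the eigenvalues close to $1$. This is a smooth equivariant family of projections of rank $c$ extending $\Pi$. Define
\[U=\{p\mid\widetilde\Pi(p)s(p)=0\}.\]

\textbf{Step 3: charts on $U$.}
Near $q\in Q$, the map $\Pi(q)$ is injective on the image of $\widetilde\Pi(p)$. So $U$ is defined there by the $c$ equations $\Pi(q)\widetilde\Pi(p)s(p)=0$. Their derivative in $w$ at $q$ is the restriction of $\Pi(q)$ to $\R^c$, which is an isomorphism onto the image of $\Pi(q)$. Hence $U$ is locally a smooth graph $w=\tilde g(y,z)$, and $(y,z)$ is a chart for the marking given by projection to $\bar L$. Since $Q\subset U$, we have $\tilde g=g$ for $y\in Z$. A sufficiently small invariant neighborhood of $Q$ in $U$ has the required properties.
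\end{proof}

\subsection{The fan of height functions}

We recall the description of bimodules in \cite[Section 2.3]{CMS}. An \emph{RBW-tree} has red, white and blue vertices, such that a path towards the root meets first red vertices, then at most one white vertex, then blue vertices; any of the three colors may be absent. A contraction $T\to T'$ of RBW-trees is a contraction of trees in which red vertices have only red preimages and blue vertices only blue preimages. A reduced $(B,R)$-bimodule $W$ gives a functor $\phi$ on these trees. Its value $\phi(T)$ is the product of a factor $R(\inp(v))$, $W(\inp(v))$ or $B(\inp(v))$ for each vertex, according to its color.

Let $L(S)=\R^{\binom S2}$ with its standard lattice, and let $\one=(1,\dots,1)$. A function $h$ on the vertices of an $S$-labeled tree defines a point of $L(S)$: its coordinate $\{i,j\}$ is the value of $h$ where the paths from $i$ and $j$ to the root first meet. This embeds $\R^{V(T)}$ in $L(S)$. For an RBW-tree $T$, let $\sigma_T$ be the cone of functions which increase weakly away from the root and are $\ge0$ on red, $0$ on white and $\le0$ on blue vertices.

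The faces of $\sigma_T$ are the cones $\sigma_{T'}$ with $T\to T'$ \cite[proof of Proposition 3.3.1]{CMS}. A point $x$ in the relative interior of $\sigma_T$ determines $T$. Indeed, the subsets of $S$ above the vertices are the nontrivial classes of the relations $x_{ij}\ge t$, for $t\in\R$, and the signs give the colors. So the $\sigma_T$ form a fan. Write
\[J(S)=\overline{L(S)},\]
and let $J_T$ be the face of $\sigma_T$. Then $J_T\subset J_{T'}$ exactly when $T\to T'$.

The cones of the red and blue corollas $\bullet_R,\bullet_B$ are the rays through $\one$ and $-\one$. Both faces are copies of one space $J_0(S)$. Its fan lies in $L(S)/\R\one$ and has, for each uncolored tree $T$, the cone $[0,\infty)^{E(T)}$ of edge lengths. Manifolds over $J_0(S)$ therefore have ordinary corners.

For any tree $T$ there is an injection
\[\iota_T:\bigoplus_{v\in V(T)}L(\inp(v))\longrightarrow L(S),\]
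split on lattices. Its coordinate $\{i,j\}$ is read at the vertex where $i$ and $j$ meet, from the two inputs leading to them. These maps are associative under substitution of trees. Now let $T$ be an RBW-tree. A contraction $T'\to T$ amounts to independent choices of a red tree at each red vertex, a blue tree at each blue vertex, and an RBW-tree at each white vertex. Dividing $\sigma_{T'}$ by $\spn{\sigma_T}$ leaves just the inequalities internal to these trees. So the fan of $J_T$ is the image of a product fan, and for any complement $L''$ to the image of $\iota_T$ we get
\begin{equation}\label{eq:product}
J_T\cong\prod_{v\text{ white}}J(\inp(v))\times\prod_{v\text{ red or blue}}J_0(\inp(v))\times L''.
\end{equation}
Including the product at $0\in L''$ makes $J_0$ an operad and $J$ a bimodule over it. It also makes a product of manifolds over the vertex factors into a manifold over $J_T$.

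\subsection{Smooth bimodule cobordisms}

\begin{definition}
Let $l\le\infty$. A \emph{smooth $l$-truncated bimodule cobordism} of dimension $d$ from $B$ to $R$ is an $l$-truncated reduced $(B,R)$-bimodule $W$ with the following structure for $2\le|S|\le l$, natural under relabeling. The space $W(S)$ is a compact $d(|S|-1)$-manifold over $J(S)$, and $B(S)$, $R(S)$ are manifolds over $J_0(S)$. For every RBW-tree $T$, the map $\phi(T)\to W(S)$ is a marking-preserving diffeomorphism onto $\mu^{-1}(J_T)$.
\end{definition}

It follows that $B$ and $R$ are smooth manifold operads. The local models are homeomorphic to convex polyhedral cones, so $W$ is also a bimodule cobordism in the sense of \cite[Section 2.4]{CMS}.

\begin{ex}
We have $J(2)=[-\infty,\infty]$. Every smooth $\Sigma_2$-cobordism is a smooth $2$-truncated bimodule cobordism, marked by $\log(\rho_B/\rho_R)$ for invariant defining functions $\rho_B,\rho_R$ of its two ends.
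\end{ex}

A \emph{marking} of a smooth manifold operad is an operad map $O\to J_0$ making each $O(S)$ a manifold over $J_0(S)$ with its given faces. Requiring one imposes no restriction.

\begin{lem}\label{lem:marking}
Every marking of a truncation of a smooth manifold operad $O$ extends to $O$. In particular, $O$ has a marking.
\end{lem}

\begin{proof}
Markings in arities below $|S|$ define a map $\mu_\partial:\partial O(S)\to J_0(S)$. Near an interior point of $O(T)$, take boundary coordinates $t_e$, and write the corresponding open set of $J_0(S)$ as $[0,\infty)^{E(T)}\times L'$. A local marking is a map of the form $((u_et_e)_e,a)$, with $u_e>0$ and $a$ smooth. The map $\mu_\partial$ prescribes $a$ on the boundary, and prescribes $u_e$ on the faces $t_{e'}=0$ with $e'\ne e$. The prescriptions for $u_e$ agree on intersections, since $t_e\neq0$ on a dense subset of each. Applying Lemma \ref{lem:calculus}(1) in the orthant to $a$ and $\log u_e$ gives local markings extending $\mu_\partial$.

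Two local markings differ by translation by a unique smooth function to $L(S)/\R\one$. We can therefore form convex combinations of them, and these still extend $\mu_\partial$. Patch with a partition of unity and average over $\Sigma_S$.
\end{proof}

\begin{prop}\label{prop:identity}
Every smooth manifold operad $O$ has a smooth bimodule cobordism $I$ from $O$ to $O$, with equivariant maps $I(S)\to O(S)$ which are $\R$-bundles on the interiors.
\end{prop}

\begin{proof}
Choose a marking. Under $L(S)\to L(S)/\R\one$, the preimage of the cone of an uncolored tree $T$ consists of all weakly increasing functions on $V(T)$. This is a union of cones of height functions, so the projection extends to a proper map $\pi:J(S)\to J_0(S)$ \cite[Section 2.4]{Fulton}. It is a map of bimodules. Define the compact space
\[I(S)=O(S)\times_{J_0(S)}J(S),\]
with smooth functions restricted from $O(S)\times J(S)$ and marked by the second projection.

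Let $\bar L_T$ be the space associated to the above cones in $L_T=\R^{V(T)}$, and write $L(S)=L_T\oplus L'$. Over $[0,\infty)^{E(T)}\times L'$, the map $\pi$ is the product of $\bar L_T\to[0,\infty)^{E(T)}$ with the identity of $L'$. By Lemma \ref{lem:calculus}(2), the marking of $O(S)$ is locally $(y,z)\mapsto(y,a(y,z))$. So $I(S)$ is locally an open subset of $\bar L_T\times\R^k$, marked by $(\tilde y,z)\mapsto\tilde y+a(\pi\tilde y,z)$. It is thus a manifold over $J(S)$ of dimension $\dim O(S)+1$.

In the decomposition \eqref{eq:product}, the map $\pi$ acts by $\pi$ on the white factors and by the identity on the others. Hence the face of $I(S)$ over $J_T$ is the product of the $I(\inp(v))$ at white vertices and the $O(\inp(v))$ at the others, as required.
\end{proof}

\section{Smooth surgery}\label{sec:surgery}

\subsection{Extending smooth bimodule cobordisms}

We call an action \emph{generically free} if the points with trivial stabilizer are dense. The next theorem is the smooth counterpart of the existence statements in \cite[Section 5.2]{CMS}. Our construction involves choices, and we make no claim of functoriality.

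\begin{thm}\label{thm:extension}
Let $W$ be a smooth $l$-truncated bimodule cobordism from $B$ to $R$. Given an extension of one of $B,R$ to a smooth manifold operad, there is an extension of the other to a smooth manifold operad, and of $W$ to a smooth bimodule cobordism between them. If all the given symmetric group actions are free, or all are generically free, the new ones can be chosen likewise.
\end{thm}

\begin{proof}
Suppose $R$ has been extended. In the other case exchange red and blue in what follows. Extend the marking of $R$ by Lemma \ref{lem:marking}. By induction it suffices to construct $W(S)$ and $B(S)$, equivariantly, for $S=\{1,\dots,l+1\}$.

\textbf{Step 1: thickening the known faces.}
For $T\ne\bullet_W,\bullet_B$, the space $\phi(T)$ is already defined and is a compact manifold over $J_T$. A contraction $T'\to T$ identifies $\phi(T')$ with the face of $\phi(T)$ over $J_{T'}$. Put
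\[Q=\colim_{T\ne\bullet_W,\bullet_B}\phi(T),\qquad Z=\bigcup_{T\ne\bullet_W,\bullet_B}J_T.\]
Two points are identified in $Q$ exactly when they come from the same point of a common face. This is a closed equivalence relation. So $Q$ is compact Hausdorff, and the markings give $\mu:Q\to Z$ with $\mu^{-1}(J_T)=\phi(T)$. Proposition \ref{prop:thicken} gives a $dl$-manifold $U$ over $J(S)$ whose part over $Z$ is $Q$.

\textbf{Step 2: closing up the last face.}
The complement of $Z$ has only the strata of $\bullet_W$ and $\bullet_B$. It is therefore $[0,\infty)\times L'$, where $L'=\one^\perp$. So $U\setminus Q$ is an ordinary smooth manifold with boundary, and its marking is a pair $(b,a)$, consisting of an invariant boundary defining function and an equivariant smooth map to $L'$.

Choose an invariant smooth function $r$ on $U$ which equals $1$ near $Q$, has $\{r\ge0\}$ compact, and has $0$ as a regular value on $U\setminus Q$ and on its boundary. Such a function is obtained from a bump function by Sard's theorem. As a space, define
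\[W(S)=\{r\ge0\}.\]
Away from $Q$ its only corner is the closed manifold $C=\{r=b=0\}$. This has an equivariant neighborhood $[0,\varepsilon)^2\times C$ with first coordinates $r,b$. Alter $a$ equivariantly inside this neighborhood so that, close to $C$, it factors through the projection to $C$. Straighten the corner by using
\[(r,b)\longmapsto(rb,\ r-b)\]
as new coordinates. This map is a homeomorphism $[0,\infty)^2\to[0,\infty)\times\R$ and a diffeomorphism away from the origin. Now $W(S)\setminus Q$ is a smooth manifold with boundary, $rb$ is a boundary defining function, and $a$ is smooth. The new marking $(rb,a)$ agrees with the old one near $Q$. It makes $W(S)$ a compact manifold over $J(S)$ whose part over $Z$ is still $Q$.

Let $B(S)$ be the face of $W(S)$ over $J_{\bullet_B}$. For a blue tree $T$, it contains $\phi(T)=\mu^{-1}(J_T)$. These inclusions define the new operad compositions, and the inclusions $\phi(T)\subset W(S)$ define the new bimodule maps. All required diagrams commute, since all the maps are inclusions of faces.

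\textbf{Step 3: stabilizers.}
Consider an interior point of $\phi(T)$ whose vertex labels all have trivial stabilizer. A permutation fixing it preserves $T$ and fixes the label of the root, hence every input of the root. Continuing up the tree, it is the identity. So if the given actions are free, the action on $Q$ is free, and we shrink $U$ to be free as well.

If the given actions are generically free, so is the action on $Q$. Discard the components of $W(S)$ which miss $Q$. Each remaining component contains a point with trivial stabilizer. A diffeomorphism of finite order of a connected manifold is the identity if it fixes a nonempty open set. So the action on $W(S)$ is generically free. An equivariant collar along the interior of $B(S)$ gives the same for $B(S)$.
\end{proof}

\subsection{Surgery and its applications}

Let $D$ be a compact invariant smooth submanifold of codimension $0$ in the interior of $O(n)$. Let $X$ be a compact smooth $\Sigma_n$-manifold with $\partial X=D\cup_{\partial D}D'$. We say that $N=(O(n)\setminus\mathring D)\cup D'$ is obtained from $O(n)$ by \emph{surgery along $X$}. This includes equivariant handle attachments and, for $n=2$, arbitrary smooth equivariant cobordisms.

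\begin{thm}\label{thm:surgery}
Let $O$ be a smooth manifold operad and let $N$ be obtained from $O(n)$ by surgery along $X$. There are smooth manifold operads $P$ and $P'$ which agree with $O$ below arity $n$ and have $P(n)=P'(n)=N$, and smooth bimodule cobordisms from $P$ to $O$ and from $O$ to $P'$. If the actions on $O$ and $X$ are free, or generically free, the same can be arranged for $P$ and $P'$.
\end{thm}

\begin{proof}
Truncate the cobordism $I$ of Proposition \ref{prop:identity} at arity $n$. Its actions are free or generically free when those of $O$ are. Glue $X$ to $I(n)$ along the copy of $D$ in the blue face, and smooth equivariantly along $\partial D$. This changes only a compact part of the region where $I(n)$ is an ordinary manifold with boundary, marked by a pair $(b,a)$ as in the preceding proof. By a partition of unity, there is such a pair on the modified region which agrees with the old one outside a compact set. We obtain a smooth $n$-truncated bimodule cobordism with blue face $N$ in arity $n$. Theorem \ref{thm:extension} gives $P$. Using the red face gives $P'$.
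\end{proof}

For example, take $O=\FM_d$ and $n=2$. If $M$ is smoothly and freely $\Sigma_2$-cobordant to the antipodal sphere $S^{d-1}$, then $M=P(2)$ for a smooth manifold operad with free symmetric group actions. For connectedness there is a complete answer.

\begin{cor}\label{cor:connected}
A closed, connected, nonempty smooth $\Sigma_2$-manifold $M$ is the space of binary operations of a levelwise connected smooth manifold operad if and only if $M$ is $\Sigma_2$-nullbordant and its involution is nontrivial.
\end{cor}

\begin{proof}
Suppose such an operad $O$ exists. Then $M$ is nullbordant by Theorem \ref{thm:main}. If the involution were trivial, a transposition would fix one of the three boundary components of $O(3)$ pointwise. It would then act trivially on the connected manifold $O(3)$, although it exchanges the other two components.

Conversely, $M$ bounds a smooth $\Sigma_2$-manifold $W$ by Lemmas \ref{lem:fixed} and \ref{lem:CF}, and we may take $W$ connected. The actions on $M$ and $W$ are generically free, so the operad of Proposition \ref{prop:formula} has generically free actions. Its spaces are nonempty. Since $\dim M\ge1$, they have dimension at least $3$ in arities $n\ge3$. For $n=3,4,\dots$ in turn, connect the $n$th space by attaching free orbits of $1$-handles, and apply Theorem \ref{thm:surgery}, keeping the actions generically free. The $n$th step leaves smaller arities unchanged, so the process defines an operad.
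\end{proof}

\section{Manifold operads with nonbounding binary operations}\label{sec:top}

\subsection{Operads from zero divisors}

\begin{prop}\label{prop:zerodivisor}
Let $X,Y$ be closed topological manifolds such that $Y\times X$ bounds. There is a collarable manifold operad with $O(2)=X\times Y\times Y$, where the involution exchanges the two copies of $Y$.
\end{prop}

\begin{proof}
Let $\partial N=Y\times X$. For $|S|\ge2$ put
\[O(S)=\bigsqcup_{T\text{ binary}}X\times Y^S\times N^{E(T)},\]
with the evident relabelings. To form $p\circ_iq$, graft the two trees. The $i$th $Y$-coordinate of $p$ and the $X$-coordinate of $q$ together give a point of $\partial N$, which labels the new edge. All other coordinates are kept. This composition is associative and equivariant.

With $d=\dim X+2\dim Y+1$, the dimension of $O(m)$ is
\[\dim X+m\dim Y+(m-2)(\dim X+\dim Y+1)=md-d-1.\]
For any tree $T'$, composition identifies $O(T')$ with the set of points whose binary tree refines $T'$ and whose labels on $E(T')$ lie in $\partial N$. The colimit of these faces is the boundary. Pushing all the factors $N$ inward simultaneously along a collar of $N$ gives an equivariant collar.
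\end{proof}

\subsection{Squares of the Kervaire manifold}

We use the following known results. Homology of $G/\Top$ and $B\Top$ is a ring under Whitney sum, and $j:G/\Top\to B\Top$ is the natural map.

\begin{enumerate}
\item[(a)] A closed topological manifold of dimension at least $5$ bounds if and only if the classifying map of its stable tangent bundle sends its fundamental class to zero in $H_*(B\Top)$ \cite{BLP,KS}.

\item[(b)] There are classes $k_{4i-2}\in H^{4i-2}(G/\Top)$ and $\ell_{4i}\in H^{4i}(G/\Top;\Z_{(2)})$ defining a $2$-local equivalence
\[G/\Top\longrightarrow\prod_{i\ge1}K(\Z/2,4i-2)\times K(\Z_{(2)},4i),\]
with the following property. Let $X'\to X$ be a degree one normal map of closed $2q$-manifolds, not necessarily orientable, classified by $g:X\to G/\Top$. The nonsingular intersection form on $\ker(H_q(X')\to H_q(X))$ has a natural quadratic refinement, which is unchanged by homotopies of the normal map and by automorphisms of the bundle over $X$. Its Arf invariant is given by Sullivan's formula
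\[\Big\langle v(X)^2\sum_i g^*k_{4i-2},[X]\Big\rangle,\]
where $v(X)$ is the total Wu class \cite{RS,BMM,MM}.

\item[(c)] The Kervaire manifold of dimension $4i+2$ is an unoriented topological boundary if and only if $i+1$ is a power of $2$. This is \cite[Theorem 1.3]{BMM}; see also \cite[Section 1]{CH}.
\end{enumerate}

For $n=10,22$, let $x_n\in H_n(G/\Top)$ be the Hurewicz image of the generator of $\pi_n(G/\Top)=\Z/2$. The normal map of this generator goes from the Kervaire manifold to $S^n$. So $j_*x_n$ is the class attached to that manifold in (a), and (c) gives
\begin{equation}\label{eq:nonzero}
j_*x_{10}\ne0,\qquad j_*x_{22}\ne0.
\end{equation}

Let $K$ be the Kervaire manifold of dimension $10$. It is obtained by coning off the boundary of the Milnor fiber of $z_0^3+z_1^2+\dots+z_5^2$ \cite{Brieskorn}. Multiplying $z_0$ by $e^{2\pi i/3}$ defines an orientation-preserving homeomorphism $\gamma$ of $K$. It satisfies $\gamma_*^2+\gamma_*+1=0$ on $H_5(K)\cong(\Z/2)^2$, so it permutes the three nonzero elements cyclically.

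Represent the generator of $\pi_{10}(G/\Top)$ by a proper fiber homotopy equivalence $t:\xi\to\varepsilon^N$ over $S^{10}$, where $\varepsilon^N$ is trivial and $N$ is large. We take $t$ transverse to the zero section with preimage $K$. The resulting normal map consists of the projection $f:K\to S^{10}$ and a bundle map $\hat f:TK\oplus\varepsilon^N\to TS^{10}\oplus\xi$ over it.

For $0\le r\le\infty$ let $D_rX=S^r\times_{\Sigma_2}(X\times X)$, so that $D_0X=X\times X$. The fiber homotopy equivalences $D_rt$ define compatible maps
\[g_r:D_rS^{10}\longrightarrow G/\Top\]
with underlying stable bundles $D_r\xi-D_r\varepsilon^N$. They are nullhomotopic on $D_r(\mathrm{point})$, since $t$ is properly homotopic to an isomorphism over a point. For finite $r$, the normal map of $g_r$ is $D_rf$, covered by the sum of $D_r\hat f$ and the identity of $T\R P^r$.

The next lemma computes two homology operations in $G/\Top$. These operations were studied by Madsen \cite{Madsen}; we give a direct proof of the case we need.

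\begin{lem}\label{lem:square}
We have $(g_0)_*[S^{10}\times S^{10}]=0$ and $(g_2)_*[D_2S^{10}]=x_{22}$.
\end{lem}

\begin{proof}
\textbf{Step 1: reduction to an Arf invariant.}
Let $s$ generate $H^{10}(S^{10})$. The kernel of restriction from $H^*(D_\infty S^{10})$ to $H^*(D_\infty(\mathrm{point}))=\Z/2[u]$ has as a basis the transfer $\theta$ of $s\times1$, in degree $10$, and the classes $u^iP$, in degrees $20+i$. Here $P$ restricts to $s\times s$ on $S^{10}\times S^{10}$. Transfers commute with Steenrod squares, so all positive squares of $\theta$ vanish; in particular $\theta^2=0$.

It follows that $g_\infty^*k_{10}$ is a multiple of $\theta$. The other fundamental classes of degree below $22$ pull back to zero mod $2$, except possibly $\ell_{20}$. Now $g_0$ is the product of two copies of a map of order $2$, followed by Whitney sum. So it sends the integral fundamental class to a torsion class, on which $\ell_{20}$ vanishes. Hence $g_\infty^*\ell_{20}=0$ mod $2$ as well.

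By (b), the ring $H^*(G/\Top)$ is generated by iterated Steenrod squares of the fundamental classes. We have shown that $g_\infty^*$ kills every monomial in these generators of degree $20$ or $22$, except possibly $k_{22}$. This proves the first assertion, and gives $(g_2)_*[D_2S^{10}]=\epsilon x_{22}$ with $\epsilon=\langle g_2^*k_{22},[D_2S^{10}]\rangle$. In Sullivan's formula the only other possible term is $v_6^2\,g_2^*k_{10}$, which vanishes because $H^6(D_2S^{10})=0$. So $\epsilon$ is the Arf invariant of $D_2f$.

\textbf{Step 2: a symmetry of order three.}
The homology of $K\times K$ lies in degrees divisible by $5$. The Serre spectral sequence over $\R P^2$ therefore gives
\[H_{11}(D_2K)\cong H_1\big(\Sigma_2;H_{10}(K\times K)\big)\cong H_5(K).\]
For the second isomorphism, identify $H_1(\Sigma_2;-)$ with invariants modulo norms, and send $h\in H_5(K)$ to $h\times h$. Likewise $H_{11}(D_2S^{10})=0$. So the surgery kernel of $D_2f$ is $H_5(K)$, and $D_2\gamma$ permutes its three nonzero elements cyclically.

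We claim that $D_2\gamma$ preserves the quadratic refinement. The maps $f\gamma$ and $f$ have the same degree and are homotopic. So $\hat f\circ(T\gamma\oplus\mathrm{id})$ is homotopic to a bundle map over $f$, which differs from $\hat f$ by an element of $[K,\Top]$. Since $K\simeq(S^5\vee S^5)\cup e^{10}$ and $\pi_5(\Top)=0$, this element is pulled back from $S^{10}$. Thus composing the normal map with $\gamma$ changes it only by a homotopy and an automorphism of the target bundle. Applying $D_2$ to the homotopy and the automorphism proves the claim.

The quadratic refinement therefore takes one value on all three nonzero elements. These values sum to $1$, because the intersection form is nonsingular. So each is $1$, and the Arf invariant is $1$.
\end{proof}

\subsection{The examples}

\begin{thm}\label{thm:top}
Let $C$ be a closed smooth manifold which does not bound, for instance a point. Let
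\[M=C\times K\times K\times K,\]
with the involution exchanging the last two factors. Then $M=O(2)$ for a collarable manifold operad of dimension $31+\dim C$, and $M$ is not $\Sigma_2$-nullbordant.
\end{thm}

\begin{proof}
The stable tangent bundle of $K\times K$ is classified by $jg_0(f\times f)$. By Lemma \ref{lem:square} and (a), the manifold $K\times K$ bounds. Proposition \ref{prop:zerodivisor}, with $X=C\times K$ and $Y=K$, gives the operad.

Suppose $M=\partial Z$ for a compact topological $\Sigma_2$-manifold $Z$. Then $Z'=S^2\times_{\Sigma_2}Z$ is a compact topological manifold fibering over $\R P^2$, with boundary $C\times K\times D_2K$. Let $\lambda$ be the tautological line bundle on $\R P^2$. Since $TS^{10}\oplus\varepsilon^1$ is trivial and $D_2\varepsilon^k=k(\varepsilon^1\oplus\lambda)$, we have stably
\[T(D_2K)=(D_2f)^*(D_2\xi-D_2\varepsilon^N)+T\R P^2+10\lambda .\]
The classifying map of $TZ'-T\R P^2-10\lambda$ is defined on all of $Z'$, so it sends $[\partial Z']$ to zero. By Lemma \ref{lem:square} this says
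\begin{equation}\label{eq:zero}
[C]\cdot j_*x_{10}\cdot j_*x_{22}=0\quad\text{in }H_*(B\Top),
\end{equation}
where $[C]$ denotes the class attached to $C$ in (a).

Choose a monomial $w$ in the Stiefel--Whitney classes with $\langle w,[C]\rangle=1$. Stiefel--Whitney classes of positive degree vanish on $G/\Top$. So capping \eqref{eq:zero} with $w$ gives $j_*x_{10}\cdot j_*x_{22}=0$. Both factors are spherical, hence primitive, and the component of the coproduct of their product in bidegree $(10,22)$ is $j_*x_{10}\otimes j_*x_{22}$. This is nonzero by \eqref{eq:nonzero}, a contradiction.
\end{proof}

Taking $C=\R P^{2i}$ or $C=\R P^{2i}\times SU(3)/SO(3)$, for $i\ge0$, gives all the dimensions in Theorem \ref{intro:top}. The manifold $K$ is piecewise linear, and exchanging two factors is a piecewise linear and locally linear involution. Finally, a bimodule cobordism is a $\Sigma_2$-cobordism in arity two, and $\FM_d(2)=S^{d-1}$ bounds a disc. So no zigzag of bimodule cobordisms joins these operads to $\FM_d$.

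\end{document}
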